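\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
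\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NRS}{N^{\mathrm{RS}}}
\newcommand{\thin}{\mathrm{th}}
\newcommand{\CatR}{\mathscr Cat^{R}_{(\infty,\infty)}}
\newcommand{\CatL}{\mathscr Cat^{L}_{(\infty,\infty)}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title{About the complicial sets with contractible thinifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the saturated complicial sets all of whose thinifications are contractible, that is, the right $(\infty,\infty)$-categories with trivial left reflection. They are exactly those whose underlying simplicial set is a contractible Kan complex, and the whole homotopy theory of saturated complicial sets embeds into theirs. We also find the smallest examples. Among those with two inequivalent vertices, the subobject classifier of simplicial sets has the fewest simplices in every dimension. The smallest walking coinductive equivalence has $2,2,4,5,5,5,\dots$ generators in dimensions $0,1,2,3,4,5,\dots$.
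\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

There are two standard ways to let $n$ tend to infinity in the theory of $(\infty,n)$-categories. The limit along the functors that discard non-invertible top cells is the $\infty$-category $\CatR$, and the limit along the functors that invert them is $\CatL$. By \cite{GHe,ORW1}, the two are related by a reflective localization
\[
L\colon\CatR\rightleftarrows\CatL\ :\!R .
\]
This paper is about the objects that $L$ sends to the point.

Verity's complicial sets \cite{Ver2}, in their saturated form \cite{Rie,OR1}, present $\CatR$ by \cite{Lou,ORW3}. In this model $L$ is computed by the thinifications $\thin_n$, which mark all simplices above dimension $n$. We call a saturated complicial set $X$ \emph{negligible} if $\thin_nX$ is contractible, in the homotopy theory of saturated complicial sets, for every $n\geq0$.

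Ozornova, Rovelli and Walde \cite{ORW2} proved that the Roberts--Street nerve $\NRS\cE$ of the walking coinductive equivalence $\cE$ of \cite{OR3,HLOR} is negligible but not contractible. Their argument applies to every non-trivial gaunt contractible $\omega$-category. They put this example forward as a smaller alternative to those coming from bordisms or from \cite{HL}. Still, $\cE$ has $3\cdot2^{k-1}$ generators in dimension $k\geq1$, and its nerve has infinitely many edges.

We characterize the negligible objects, show that they are as varied as all saturated complicial sets, and determine how small they can be. By \emph{a walking coinductive equivalence} we mean any contractible polygraph with at least two objects. The following is Theorem~\ref{Complete}.

\begin{unnumberedtheorem}\leavevmode
\begin{enumerate}[leftmargin=*]
\item A saturated complicial set is negligible if and only if its underlying simplicial set is a contractible Kan complex.
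\item There is a functor $T$ from saturated complicial sets to negligible ones such that $\Map(X,Y)\to\Map(TX,TY)$ is an inclusion of path components, and every equivalence $TX\to TY$ comes from an equivalence $X\to Y$. If $X$ is non-empty, then $TX$ is not contractible.
\item The object $\Omega=T\Delta[0]$ is the Roberts--Street nerve of a gaunt $\omega$-category with two objects and three non-identity cells in each positive dimension. For every $m$, each negligible saturated complicial set with two inequivalent vertices has at least as many $m$-simplices as $\Omega$.
\item There is a walking coinductive equivalence with $2$, $2$ and $4$ generators in dimensions $0$, $1$ and $2$, and $5$ generators in each higher dimension. Its Roberts--Street nerve is negligible and not contractible. No walking coinductive equivalence has fewer generators in any dimension.
\end{enumerate}
\end{unnumberedtheorem}

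Part (2) says that the kernel of $L$ contains a copy of all of $\CatR$ as a subcategory. This subcategory cannot be full, because of the constant maps. The simplicial set underlying $\Omega$ is the subobject classifier, so the optimal bounds in (3) are the Dedekind numbers minus one: $2,5,19,167,7580,\dots$. Theorem~\ref{SimplexBound} gives the corresponding sharp bound for every non-contractible negligible object, with no assumption on the vertices. Part (4) replaces the exponential growth of $\cE$ by an optimal constant. For comparison, the self-dual model conjectured by Hadzihasanovic \cite{Had} has $2^kC_{k-1}$ generators in dimension $k\geq1$, where $C_{k-1}$ is a Catalan number.

The main contributions are (2), (3) and (4). Part (1) is a complicial counterpart of the description of $L$ through surjectivity in \cite{ORW1}. Our proof of its ``if'' direction frees the argument of \cite{ORW2} from strictness, and like that argument it rests on the complicial companions of Riehl and Verity \cite{RV}. The ``only if'' direction and the lower bound in (3) use the known comparison with globular models, recalled in Remark~\ref{Comparison}. The functor $T$ is the partial map classifier of Lawvere and Tierney \cite[\S A2.4]{Joh}, equipped with a suitable marking. The use of the subobject classifier as a contractible interval is familiar from \cite{Cis}, and partial map classifiers of synthetic categories are studied in \cite{PS}.

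\section{About \texorpdfstring{$\omega$}{omega}-categories}

\subsection{Background on \texorpdfstring{$\omega$}{omega}-categories}

All $\omega$-categories and $n$-categories are strict; see \cite{ABG} for the general theory. We write $s_j$ and $t_j$ for the $j$-dimensional source and target. Compositions are written in diagrammatic order, so $a*_jb$ is defined when $t_ja=s_jb$, and we abbreviate $a*_0b$ to $ab$. A cell and its iterated identities carry the same name. Two $k$-cells are \emph{parallel} if $k=0$ or if they have the same $(k-1)$-source and $(k-1)$-target. A $k$-cell is \emph{invertible} if it has an inverse for $*_{k-1}$. Invertible $k$-cells are closed under all compositions.

\begin{defn}
An $\omega$-category is
\begin{itemize}[leftmargin=*]
\item \emph{contractible} if it is non-empty and there is a cell $u\to v$ for all parallel cells $u,v$;
\item \emph{gaunt} if its only invertible cells are identities;
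\item a \emph{polygraph} if it is obtained from the empty $\omega$-category by freely attaching cells, called \emph{generators}, in order of dimension. It is an \emph{$n$-polygraph} if it has no generators above dimension $n$, and \emph{finite} if it has finitely many generators.
\end{itemize}
\end{defn}

Every cell of a polygraph is a composite of generators, and attaching $(n+1)$-generators does not change the cells of dimension at most $n$. Polygraphs are gaunt \cite[\S2.2]{ORW2}.

\begin{notn}\label{Counting}
Let $n\geq1$, and let $\cC$ be an $n$-polygraph with set of $n$-generators $G$. For an $n$-cell $a$, let $[a]\in\ZZ G$ count the occurrences of the $n$-generators in $a$. This function vanishes on identities and is additive for all compositions. We denote by
\[
\Gamma(\cC)\subseteq\ZZ G
\]
the subgroup generated by the differences $[a]-[b]$ of parallel $n$-cells.

Suppose that $\cC'$ is obtained from $\cC$ by attaching a set $G'$ of $(n+1)$-generators, and define $\partial\colon\ZZ G'\to\Gamma(\cC)$ on generators by $\partial e=[t_ne]-[s_ne]$. Induction on composites gives $\partial[a]=[t_na]-[s_na]$ for every $(n+1)$-cell $a$. Hence $\Gamma(\cC')\subseteq\ker\partial$.
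\end{notn}

\subsection{Tables in a poset}

We build two auxiliary $\omega$-categories. The table notation is borrowed from \cite{Str,Ste}.

\begin{const}
Let $P$ be a poset with binary meets and a least element. A $k$-cell of $\Tab(P)$ is a table
\[
u=(u_0^-,u_0^+;\,u_1^-,u_1^+;\,\dots;\,u_k^-,u_k^+)
\]
of elements of $P$ with $u_{l+1}^\pm\leq u_l^-\wedge u_l^+$ for $l<k$, and with $u_k^-=u_k^+$. We call the last element the \emph{top entry} $|u|$. The cells $s_ju$ and $t_ju$ keep the levels below $j$ and have top entries $u_j^-$ and $u_j^+$. The identity of $u$ repeats the last level. The composite $u*_jv$ has the common entries of $u$ and $v$ below level $j$, the entries $(u_j^-,v_j^+)$ at level $j$, and the entries $u_l^\pm\wedge v_l^\pm$ at each level $l>j$.
\end{const}

\begin{lem}\label{Tables}
This defines a gaunt contractible $\omega$-category $\Tab(P)$. The construction preserves finite products. It is functorial for monotone maps that preserve the meet of any two elements having a common upper bound.
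\end{lem}

\begin{proof}
Associativity and interchange hold level by level, since $\wedge$ is associative and commutative. Unitality holds because $u_l^\pm\leq u_j^-\wedge u_j^+$ for $l>j$. Parallel cells are joined by a table whose top entry is the least element. If a $k$-cell $u$ has an inverse $v$, then $|u|\wedge|v|$ equals both $u_{k-1}^-$ and $u_{k-1}^+$. Hence so does $|u|$, and $u$ is an identity. The claim about products is clear. Functoriality holds because the entries whose meets are taken in $u*_jv$ are bounded by $u_j^+=v_j^-$.
\end{proof}

\begin{notn}\label{Z}
Let $\cZ=\Tab(\{0<1\})$. The following properties are immediate.
\begin{itemize}[leftmargin=*]
\item A cell has top entry $1$ exactly when it is an identity of the object $1$. A composite has top entry $1$ exactly when all its factors do.
\item Given parallel cells $u,v$, there are two cells $u\to v$ if $|u|=|v|=1$, and there is one otherwise. In the latter case it is an identity exactly when $|u|=|v|=0$.
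\end{itemize}
Thus $\cZ$ has two objects and three non-identity cells in each positive dimension. For $d\geq0$, the tables whose entries below level $d$ are all $1$ form a gaunt contractible sub-$\omega$-category $\cZ^{(d)}$.
\end{notn}

\begin{notn}\label{W}
For $p,q\geq0$, let $\Par(p,q)$ be the poset of partial maps from $\{1,\dots,p\}$ to $\{1,\dots,q\}$, ordered by restriction. Composition and block sum of partial maps are monotone and preserve meets of bounded pairs. Indeed, if $\varphi_1,\varphi_2\leq\varphi$ and $\psi_1,\psi_2\leq\psi$, then $(\psi_1\wedge\psi_2)\circ(\varphi_1\wedge\varphi_2)$ and $(\psi_1\circ\varphi_1)\wedge(\psi_2\circ\varphi_2)$ are restrictions of $\psi\circ\varphi$ with the same domain.

By Lemma~\ref{Tables}, the $\omega$-categories $\Tab(\Par(p,q))$ are therefore the homs of a strict monoidal $\omega$-category. Let $\cW$ be its delooping. It has one object, its $1$-cells are the natural numbers under addition, and its $\omega$-category of cells from $p$ to $q$ is $\Tab(\Par(p,q))$. So $\cW$ is contractible, its invertible cells of dimension at least $3$ are identities, and its only cells with $1$-source and $1$-target $0$ are identities.
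\end{notn}

\section{About \texorpdfstring{$\omega$}{omega}-categories - contractible polygraphs}

This section proves the following result.

\begin{thm}\label{Five}
Put $g_0=g_1=2$, $g_2=4$, and $g_k=5$ for $k\geq3$. Every walking coinductive equivalence has at least $g_k$ generators of dimension $k$, for every $k$. There is one, denoted $\cE_{\min}$, for which equality holds for every $k$.
\end{thm}

\subsection{Background on the canonical model structure}

We use the model structure on $\omega$-categories from \cite{LMW}. Every object is fibrant, and the cofibrations are generated by the boundary inclusions of cells. In particular, an $\omega$-category is contractible exactly when it is weakly equivalent to the point.

Coinductively, a $k$-cell $a\colon u\to v$ is \emph{reversible} if there are a cell $b\colon v\to u$ and reversible cells $a*_{k-1}b\to u$ and $b*_{k-1}a\to v$. An $\omega$-functor $F$ is a weak equivalence if it is surjective up to reversible cells, both on objects and, for all parallel cells $u,v$ of its domain, as a map from the cells $u\to v$ to the cells $Fu\to Fv$.

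\subsection{Lower bounds for the number of generators}

\begin{prop}\label{Lower}
Let $\cP$ be a contractible polygraph.
\begin{enumerate}[leftmargin=*]
\item Let $z$ be an object, and suppose that some $j$-cell is parallel to $z$ and different from it. Then for each $k>j$ there are $k$-generators $z\to u$ and $v\to z$ with $u\neq z$ and $v\neq z$.
\item If $\cP$ has a $1$-generator, then for each $k\geq3$ it has a $k$-generator whose $1$-source or $1$-target is not an identity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Define $\chi\colon\cP\to\cZ$ by sending $z$ to $1$, and every other generator to the cell with the required boundary and top entry $0$. Then $|\chi a|=1$ exactly when $a$ is an identity of $z$. If an $l$-cell $w\neq z$ is parallel to $z$, then a composite $z\to w\to z$ is an $(l+1)$-cell parallel to $z$. Its image has top entry $0$, so it differs from $z$. By induction there is a $(k-1)$-cell $w\neq z$ parallel to $z$.

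Suppose that there is no $k$-generator $z\to u$ with $u\neq z$. Then the inequality
\[
|\chi(s_{k-1}a)|\leq|\chi(t_{k-1}a)|
\]
holds for $k$-generators and for identities. It is stable under all compositions, so it holds for all $k$-cells. But it fails for a cell $z\to w$. The generator $v\to z$ is found symmetrically.

(2) Since $\cW$ is contractible, there is an $\omega$-functor $F\colon\cP\to\cW$ sending each $1$-generator to $1$. If the claim fails, then $F$ sends all $k$-generators, and hence all $k$-cells, to identities.

Suppose that $F$ sends all $l$-cells to identities, with $l\geq3$. By contractibility, parallel $(l-1)$-cells have the same image. Every $(l-1)$-cell admits a cell in the opposite direction, so its image is invertible. If $l-1\geq3$, this image is an identity. Descending from $l=k$, we find that $F$ sends all $2$-cells to invertible cells, that is, to bijections. Hence parallel $1$-cells of $\cP$ have the same length. This is absurd, since a $1$-generator can be completed to a loop of positive length.
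\end{proof}

\subsection{A criterion for connecting all parallel cells}

Call an $n$-polygraph \emph{full} if it is non-empty and has a cell $u\to v$ for all parallel cells $u,v$ of dimension less than $n$. In this subsection $n\geq2$, and $\cC$ is a full $n$-polygraph with an object $x$.

\begin{notn}\leavevmode
\begin{itemize}[leftmargin=*]
\item A \emph{hom-set} is the set of $n$-cells of $\cC$ with a given source and target. For an object $z$, let $M_z$ be the hom-set of $n$-cells $z\to z$. By the Eckmann--Hilton argument, all compositions agree on $M_z$ and make it a commutative monoid.
\item A \emph{context} is a map $K$ between hom-sets which is a composite of maps $c*_j(-)$ and $(-)*_jc$, with $c$ a fixed cell and $j<n$. It is \emph{vertical} if only indices $j\geq1$ occur. Note that $[K(a)]-[a]$ does not depend on $a$.
\item An \emph{extension} $\cC'$ is obtained from $\cC$ by attaching $(n+1)$-generators. Given one, we write $a\leq b$ if $\cC'$ has an $(n+1)$-cell $a\to b$, and $a\sim b$ if $a\leq b\leq a$. Both relations are compatible with all compositions, so $\cC/{\sim}$ is an $n$-category. An $n$-cell is \emph{$\sim$-invertible} if it is invertible in $\cC/{\sim}$.
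\end{itemize}
\end{notn}

The second part of the next lemma lets us apply a vertical context to a single factor of a $*_0$-composite.

\begin{lem}\label{Contexts}\leavevmode
\begin{enumerate}[leftmargin=*]
\item There is a context from any hom-set to any other. If they have the same $0$-source and the same $0$-target, there is a vertical one.
\item Let $(c,d)$, $(a,b)$ and $(c',d')$ be pairs of parallel $n$-cells, and let $K$ be a vertical context defined on $a$ and $b$. In any extension, $c\,a\,c'\leq d\,b\,d'$ implies $c\,K(a)\,c'\leq d\,K(b)\,d'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that the sources and targets of two hom-sets agree below dimension $j<n$. Their $j$-sources are then parallel, and so are their $j$-targets. By fullness, composing on both sides along $*_j$ with suitable $(j+1)$-cells makes them agree in dimension $j$ as well. Do this for $j=0,\dots,n-1$, omitting $j=0$ in the second case.

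(2) For $1\leq j<n$, interchange gives
\begin{equation}\label{Inter}
c\,(e*_ja)\,c'=\bigl((s_jc)\,e\,(s_jc')\bigr)*_j(c\,a\,c').
\end{equation}
Since $s_jc=s_jd$ and $s_jc'=s_jd'$, this settles the case $K=e*_j(-)$. The case $K=(-)*_je$ is symmetric, and the general case follows.
\end{proof}

The criterion is a form of the Hurewicz theorem. The comparison with a sub-$n$-category concentrated in one dimension is an idea familiar from Simpson's work on strict $3$-groupoids \cite{Sim}.

\begin{lem}\label{Hurewicz}
Let $\cC'$ be an extension. Suppose that every $n$-generator of $\cC$ is $\sim$-invertible, and that $\Gamma(\cC)$ is generated by the differences $[a]-[b]$ with $a\sim b$. Then $\cC'$ is a full $(n+1)$-polygraph.
\end{lem}

\begin{proof}
All $n$-cells of $\cQ=\cC/{\sim}$ are invertible. By fullness and descending induction, all cells of positive dimension in $\cQ$ are reversible. So any two parallel cells of dimension less than $n$ are joined by a reversible cell. Let $A$ be the abelian group $M_x/{\sim}$. Let $\cB\subseteq\cQ$ have $A$ as its set of $n$-cells, and only the identities of $x$ in lower dimensions. By what we just observed, the inclusion is a weak equivalence. Factor it as
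\[
\cB\xrightarrow{\ I\ }\cR\xrightarrow{\ P\ }\cQ,
\]
with $I$ an acyclic cofibration and $P$ an acyclic fibration of $\omega$-categories. Since $\cB$ is fibrant, $I$ has a retraction $J$. Since $\{x\}\to\cC$ is a cofibration, the quotient map $\cC\to\cQ$ lifts to $H\colon\cC\to\cR$ with $Hx=Ix$. All compositions of $n$-cells in $\cB$ are the group law, so there is a homomorphism $h\colon\ZZ G\to A$ with $JHa=h[a]$ for all $n$-cells $a$.

Two parallel $n$-cells of $\cR$ with the same image under $P$ are joined by an $(n+1)$-cell, so they have the same image under $J$. Applied to $Ha$ and $Hb$ with $a\sim b$, this shows that $h$ vanishes on $\Gamma(\cC)$. Now let $a\in M_x$ have class $\bar a\in A$. The same observation, applied to $Ha$ and $I\bar a$, gives $h[a]=\bar a$. As $[a]=[a]-[x]$ lies in $\Gamma(\cC)$, the group $A$ is trivial.

Thus $\cQ$ is a contractible $n$-category, so its parallel $n$-cells are equal. This says that $\cC'$ is full.
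\end{proof}

\subsection{Five generators in each dimension suffice}

In this subsection $n\geq2$, and $\cC$ is a finite full $n$-polygraph with two objects $x,y$ and two $1$-generators $f\colon x\to y$ and $g\colon y\to x$. The inductive step in the construction of $\cE_{\min}$ is the following.

\begin{prop}\label{Step}
If $\Gamma(\cC)$ has rank $2$ or $3$, then $\cC$ has a full extension $\cC'$ by five generators such that $\Gamma(\cC')$ has rank $2$ or $3$.
\end{prop}

Four of the generators will create or delete elements of $M_x$ and $M_y$, as Proposition~\ref{Lower} demands. The fifth exchanges many pairs of cells at once, and each single exchange can be recovered from it by applying contexts to the other factors. We need two lemmas.

For an $n$-cell $b$, define $\widehat b$ by composing with $f$ on the left if $s_0b=y$, and with $g$ on the right if $t_0b=y$. Thus $\widehat b$ has $0$-source and $0$-target $x$.

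\begin{lem}\label{Whisker}
There is $\beta\in M_y$ such that the following hold in every extension.
\begin{enumerate}[leftmargin=*]
\item If $p,q\in M_y$ and $fpg\leq fqg$, then $\beta^2p\leq\beta^2q$.
\item If $\beta$ and $\widehat b$ are $\sim$-invertible, then so is $b$.
\end{enumerate}
\end{lem}

\begin{proof}
The proof of Lemma~\ref{Contexts}(1) gives a vertical context from the hom-set of the identity of $gf$ to $M_y$, of the form
\[
K=\iota*_{n-1}K'(-)*_{n-1}\pi,
\]
where $K'$ only composes with cells of dimension less than $n$. So $w=K'(gf)$ is an $(n-1)$-cell, and $\iota\colon y\to w$ and $\pi\colon w\to y$ are $n$-cells. Put $\beta=K(gf)=\iota*_{n-1}\pi$.

(1) We have $(gf)p(gf)\leq(gf)q(gf)$. Apply $K$ to both outer factors.

(2) We work in $\cC/{\sim}$. Suppose that $b\colon u\to v$ has $0$-source $y$ and that $fb$ is invertible. Then $gfb$ is invertible. By \eqref{Inter} and its mirror image, $wb$ is a composite of $gfb$ with identity $n$-cells, so it is invertible too. Put $\pi'=\pi*_{n-1}\beta^{-1}$, so that $\iota*_{n-1}\pi'$ is an identity. Interchange gives
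\[
b*_{n-1}(\iota v)=(\iota u)*_{n-1}(wb),\qquad (\pi'u)*_{n-1}b=(wb)*_{n-1}(\pi'v).
\]
Hence $(\iota v)*_{n-1}(wb)^{-1}*_{n-1}(\pi'u)$ is inverse to $b$. Symmetrically, $b$ is invertible if $bg$ is. The claim follows by applying one or both of these facts.
\end{proof}

\begin{lem}\label{Lattice}
Suppose that $\Gamma(\cC)$ has rank at least $2$, and let $\mu\in M_x$ and $\nu\in M_y$. Then the set $B=[\mu M_x]\cap[\nu M_y]$ contains a basis of $\Gamma(\cC)$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(\cC)$, and let $S=[M_x]$, a submonoid of $\Gamma$. Applying contexts with values in $M_x$ shows that $S-S=\Gamma$. So for every finite set $F\subseteq\Gamma$ there is $c\in S$ with $c+F\subseteq S$. Take for $F$ a basis together with its negatives. Then, for each $z\in\Gamma$, we have $z+Nc\in S$ for all large $N$.

The set $[\mu M_x]$ is a translate of $S$ in $\Gamma$, and a context $M_x\to M_y$ shows that $[\nu M_y]$ contains such a translate. Hence, for each $z\in\Gamma$, we have $z+Nc+S\subseteq B$ for all large $N$.

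Choose a basis $e_1,e_2,\dots$ of $\Gamma$ with $c\in\ZZ e_2$. For large $N$, the vector $v=e_1+Nc$ satisfies $v\in B$ and $v-c\in S$. For large $N'$ and $i\geq2$, the vector
\[
e_i+N'v=e_i+N'c+N'(v-c)
\]
lies in $B$. Together with $v$, these vectors form a basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Step}]
For each $n$-generator $e\colon u\to v$, choose an $n$-cell $\bar e\colon v\to u$. Let $b_1,\dots,b_N$ list the cells $\widehat b$, where $b$ runs through all the composites $e*_{n-1}\bar e$ and $\bar e*_{n-1}e$. Let $a_i$ be the identity $n$-cell parallel to $b_i$, and form the parallel $*_0$-composites
\[
V=\prod_{i=1}^N a_ib_ib_ia_i,\qquad V'=\prod_{i=1}^N b_ia_ia_ib_i .
\]
Choose vertical contexts $K_0,K_1,\dots,K_N$ with values in $M_x$, where $K_0$ is defined on the identity of $fg$ and $K_i$ on $a_i$ and $b_i$. Put
\[
\gamma=K_0(fg),\qquad\alpha_i=K_i(a_i),\qquad\delta_i=K_i(b_i).
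\]
Let $\beta$ be as in Lemma~\ref{Whisker}. By Lemma~\ref{Lattice} and the assumption on the rank, there are a multiple $r\in M_x$ of $\gamma\prod_i\alpha_i\delta_i$ and elements $p,q\in M_y$ such that $[r]$, $[\beta^2p]$ and $[\beta^2q]$ generate $\Gamma(\cC)$. Define $\cC'$ by attaching five $(n+1)$-generators
\[
x\to r,\qquad r\to x,\qquad y\to\beta^2p,\qquad\beta^2q\to y,\qquad(fpg)V\to(fqg)V'.
\]
In what follows we use Lemma~\ref{Contexts}(2) freely.

\emph{The relations at $x$ and $y$.} We have $r\sim x$, so $\gamma$ and all $\alpha_i$ and $\delta_i$ are $\sim$-invertible. They can therefore be cancelled from either end of a $*_0$-composite. Apply the contexts $K_i$ to all factors of $V$ and $V'$ in the inequality
\begin{equation}\label{Fifth}
(fpg)V\leq(fqg)V'.
\end{equation}
Both $V$ and $V'$ become $\prod_i\alpha_i^2\delta_i^2$, and cancelling gives $fpg\leq fqg$. By Lemma~\ref{Whisker}(1),
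\[
y\leq\beta^2p\leq\beta^2q\leq y .
\]
So $\beta^2p\sim y\sim\beta^2q$, and $\beta$ is $\sim$-invertible.

\emph{Invertibility of the generators.} Apply the vertical context $(f\beta^2g)*_{n-1}(-)$ to the first factor in \eqref{Fifth}. By the previous step we obtain $(fg)V\leq(fg)V'$. Applying $K_0$ and cancelling $\gamma$ gives $V\leq V'$. Fix $i$, apply $K_j$ to the four factors with index $j$ for each $j\neq i$, and cancel. This leaves
\[
a_ib_ib_ia_i\leq b_ia_ia_ib_i .
\]
Now apply $K_i$ to all factors but the first, and separately to all factors but the third. We obtain
\[
a_i\,\delta_i^2\alpha_i\leq b_i\,\alpha_i^2\delta_i
\qquad\text{and}\qquad
\alpha_i\delta_i\,b_i\,\alpha_i\leq\delta_i\alpha_i\,a_i\,\delta_i .
\]
After cancellation these say that $a_i\delta_i\sim b_i\alpha_i$. In $\cC/{\sim}$ the cell $b_i=a_i\delta_i\alpha_i^{-1}$ is thus a composite of invertible cells. By Lemma~\ref{Whisker}(2), both $e*_{n-1}\bar e$ and $\bar e*_{n-1}e$ are $\sim$-invertible for each $n$-generator $e$, and hence so is $e$.

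\emph{Conclusion.} Since $r\sim x$ and $\beta^2p\sim y\sim\beta^2q$, Lemma~\ref{Hurewicz} shows that $\cC'$ is full. The map $\partial\colon\ZZ^5\to\Gamma(\cC)$ of Notation~\ref{Counting} is surjective, so $\Gamma(\cC')$ has rank at most $5-2=3$. The composite $x\to r\to x$ gives the element $(1,1,0,0,0)$ of $\Gamma(\cC')$. The third generator followed by any cell $\beta^2p\to y$ gives an element with positive third coordinate. So the rank is at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Five}]
Apply Proposition~\ref{Lower}(1), with $j=0$, to two distinct objects. This gives two distinct $1$-generators, and four distinct $k$-generators for each $k\geq2$. For $k\geq3$ these four have identities as $1$-source and $1$-target, so Proposition~\ref{Lower}(2) provides a fifth.

For the construction, let $\cC_2$ be generated by $x,y,f,g$ and four $2$-cells $x\rightleftarrows fg$ and $y\rightleftarrows gf$. Parallel $1$-cells differ by a power of $fg$ or of $gf$, so $\cC_2$ is full. The map $\partial$ on $\ZZ^4$ is non-zero, and the composites $x\to fg\to x$ and $y\to gf\to y$ give independent elements of $\Gamma(\cC_2)$. So $\Gamma(\cC_2)$ has rank $2$ or $3$. Proposition~\ref{Step} now yields full $n$-polygraphs $\cC_n$ for all $n\geq2$, each an extension of the previous one by five generators. Their union $\cE_{\min}$ is contractible.
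\end{proof}

The same tools settle the case in which a single object is allowed.

\begin{prop}
A contractible polygraph other than the point has at least two generators in every sufficiently large dimension. There is one with exactly two generators in every dimension $k\geq3$.
\end{prop}

\begin{proof}
For the lower bound, apply Proposition~\ref{Lower}(1) to a second object or, if there is none, to a generator of least positive dimension.

For the example, start with one object $x$ and one $2$-generator $u_2$. For $n\geq3$, attach $n$-generators $a_n\colon x\to u_{n-1}$ and $b_n\colon u_{n-1}\to x$, and put $u_n=a_n*_{n-1}b_n$. The stage $n=3$ is full. Suppose that the stage $n$ is full. There is only one $1$-cell, so $*_0$ is commutative, and interchange gives
\[
b_n*_{n-1}a_n=b_na_n=(u_{n-1}a_n)*_{n-1}(b_nu_{n-1})=u_{n-1}u_n .
\]
At the next stage $u_n\sim x$, so $a_n$ and $b_n$ are $\sim$-invertible. By Notation~\ref{Counting}, the group $\Gamma$ of the stage $n$ is generated by $[a_n]+[b_n]=[u_n]$. Lemma~\ref{Hurewicz} shows that the stage $n+1$ is full.
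\end{proof}

\section{About marked simplicial sets}

\subsection{Background on marked simplicial sets}

A \emph{marked simplicial set} $X$ is a simplicial set $UX$ with a set of marked simplices of positive dimension that includes the degenerate ones. Maps preserve markings, and simplicial subsets carry the induced marking. We write $K^\sharp$ for the maximal marking on $K$, so that $\thin_0X=(UX)^\sharp$.

We name the faces of an $m$-simplex $\sigma$ by subsets of $[m]=\{0,\dots,m\}$. The faces $d_i\sigma$ are its \emph{facets}, which are even or odd according to the parity of $i$. A simplex is \emph{constant} if it factors through a vertex. For $m\geq1$, it is \emph{$k$-admissible} if all its faces containing $\{k-1,k,k+1\}\cap[m]$ are marked. The universal such simplex is $\Delta^k[m]$, and $\Lambda^k[m]\subseteq\Delta^k[m]$ is its $k$-th horn. Finally, $\Delta[3]^{\mathrm{eq}}$ is the $3$-simplex with the edges $02$ and $13$ and all simplices of dimension at least $2$ marked. A simplex of a join is marked if one of its two parts is.

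\begin{defn}
A marked simplicial set $X$ is a \emph{complicial set} if it satisfies the first two conditions below, and it is \emph{saturated} if it also satisfies the third.
\begin{itemize}[leftmargin=*]
\item \emph{Horns.} Every map $\Lambda^k[m]\to X$ extends to $\Delta^k[m]$.
\item \emph{Thinness.} If $\sigma$ is $k$-admissible of dimension at least $2$, and those of $d_{k-1}\sigma$ and $d_{k+1}\sigma$ that exist are marked, then $d_k\sigma$ is marked.
\item \emph{Saturation.} For $l\geq-1$, every map $\Delta[3]^{\mathrm{eq}}\star\Delta[l]\to X$ extends to $\Delta[3]^\sharp\star\Delta[l]$.
\end{itemize}
\end{defn}

For vertices $a,b$ of $X$, the $m$-simplices of the \emph{hom} $X(a,b)$ are the $(m+1)$-simplices of $X$ that are constant at $a$ on $[m]$ and have last vertex $b$. For $m\geq1$ they are marked when they are marked in $X$. This construction is right adjoint to the two-point suspension $\Sigma W=(W\star\Delta[0])\amalg_W\Delta[0]$; see \cite[\S3.1]{ORW2}. We record a standard fact.

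\begin{lem}\label{Homs}
If $X$ is a complicial set, or is a saturated complicial set, or has an underlying Kan complex, then the same holds for $X(a,b)$.
\end{lem}

\begin{proof}
Adjoining a last vertex turns each horn, thinness or saturation problem in $X(a,b)$ into a problem of the same kind in $X$, one dimension higher and constant at $a$ on the last facet. The additional faces that have to be marked lie in this facet, so they are degenerate. A solution in $X$ is a solution in $X(a,b)$.
\end{proof}

\begin{rmk}\label{Nerves}
The $m$-simplices of the nerve $N\cD$ of an $\omega$-category $\cD$ are the $\omega$-functors $\cO[m]\to\cD$ out of the $m$-th oriental. The \emph{Roberts--Street nerve} $\NRS\cD$ marks those whose top cell is an identity. We use the following results.
\begin{enumerate}[leftmargin=*]
\item The oriental $\cO[m]$ is a polygraph with one generator for each face of $\Delta[m]$. For $m\geq1$, the source of the top generator is a composite of generators lying in odd facets, in which every odd facet occurs. The same holds for the target and the even facets \cite{Str}. So a map $\partial\Delta[m]\to N\cD$ determines parallel cells $u,v$, and its fillers correspond to the cells $u\to v$. In particular, $N\cD$ is a contractible Kan complex if $\cD$ is contractible.
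\item The marked simplicial set $\NRS\cD$ is a complicial set \cite{Ver1,Ver2}. If $\cD$ is gaunt, then $\NRS\cD$ is saturated, and it is contractible only if $\cD$ is the point \cite[\S4.2]{ORW2}.
\end{enumerate}
\end{rmk}

\subsection{The subobject classifier is a Roberts--Street nerve}

\begin{defn}
The $m$-simplices of $\Omega$ are the simplicial subsets $A\subseteq\Delta[m]$, including the empty one, and simplicial operators act by preimage. For $m\geq1$, we mark $A$ if either $A=\Delta[m]$, or $A$ omits both an even facet and an odd facet. For $d\geq0$, let $\Omega^{(d)}\subseteq\Omega$ consist of those $A$ that contain all faces of dimension less than $d$.
\end{defn}

\begin{prop}\label{OmegaNerve}
There are isomorphisms $\NRS\cZ\cong\Omega$ and $\NRS\cZ^{(d)}\cong\Omega^{(d)}$. In particular, these are non-contractible saturated complicial sets.
\end{prop}

\begin{proof}
Let $\chi\colon N\cZ\to U\Omega$ send a simplex to the set of its faces that are constant at $1$. We show by induction on $m$ that $\chi$ is bijective on $m$-simplices, and that an $m$-simplex is constant at $1$ exactly when its top cell has top entry $1$. This is clear for $m=0$.

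Let $m\geq1$. By induction, maps $\partial\Delta[m]\to N\cZ$ correspond to simplicial subsets $A\subseteq\partial\Delta[m]$. Let $u,v$ be the associated parallel cells. By Remark~\ref{Nerves}(1) and Notation~\ref{Z}, we have $|u|=1$ exactly when $A$ contains all odd facets, and $|v|=1$ exactly when $A$ contains all even facets.

If $A=\partial\Delta[m]$, there are two fillers. The constant one is marked and is sent to $\Delta[m]$. The other has top entry $0$, is not marked, and is sent to $\partial\Delta[m]$. For every other $A$ there is a single filler, which has top entry $0$ and is sent to $A$. It is marked exactly when $|u|=|v|=0$, that is, when $A$ omits an even and an odd facet. This completes the induction and identifies the markings.

A simplex factors through $\cZ^{(d)}$ exactly when its faces of dimension less than $d$ are constant at $1$, which gives the second isomorphism. The last claim follows from Remark~\ref{Nerves}(2).
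\end{proof}

\begin{defn}
A simplicial subset $A$ of a marked simplicial set $W$ is \emph{closed} if its characteristic map $W\to\Omega$ preserves markings. Explicitly, a marked simplex must lie in $A$ as soon as all its even facets do, or all its odd facets do. This condition is automatic for degenerate simplices.
\end{defn}

\begin{lem}\label{Admissible}
Let $A\subseteq W$ be closed, and let $\sigma$ be a $k$-admissible simplex of $W$. If $A$ contains $d_k\sigma$, or if it contains those of $d_{k-1}\sigma$ and $d_{k+1}\sigma$ that exist, then it contains $\sigma$.
\end{lem}

\begin{proof}
The facets $d_i\sigma$ with $|i-k|\geq2$ are admissible at the vertex corresponding to $k$, and they satisfy the same hypothesis as $\sigma$. By induction on the dimension they lie in $A$. Hence all facets of one parity lie in $A$, and $\sigma$ is marked.
\end{proof}

\subsection{Partial map classifiers of complicial sets}

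\begin{const}\label{T}
Let $X$ be a marked simplicial set. An $m$-simplex of $TX$ is a pair $(A,a)$ of a simplicial subset $A\subseteq\Delta[m]$ and a map $a\colon A\to UX$. Simplicial operators act by pullback. The simplex is \emph{total} if $A=\Delta[m]$. A total simplex is marked if $a$ is marked in $X$. A non-total simplex is marked if $A$ is marked in $\Omega$, that is, if it has a non-total facet of each parity.

The total simplices form a closed copy of $X$ in $TX$. We have $T\varnothing=\Delta[0]$ and $T\Delta[0]=\Omega$. By construction, a map $W\to TX$ amounts to a closed subset $A\subseteq W$ together with a map $A\to X$.
\end{const}

\begin{prop}\label{TFibrant}
The simplicial set $UTX$ is a contractible Kan complex. If $X$ is a saturated complicial set, then so is $TX$.
\end{prop}

\begin{proof}
A partial map on $\partial\Delta[m]$ is also a partial map on $\Delta[m]$, which proves the first claim.

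Consider a closed subset $A\subseteq\Lambda^k[m]$ and a map $a\colon A\to X$. If $A$ is the whole horn, we fill it in $X$. Otherwise $A$ omits one of the facets $d_{k\pm1}$. Indeed, the remaining facets of the horn are admissible, so Lemma~\ref{Admissible} would otherwise put them in $A$. Since $A$ also omits $d_k$, it is closed in $\Delta^k[m]$, and the same pair $(A,a)$ defines a filler.

For thinness and saturation we must extend a map $(A,a)\colon W\to TX$ along a map $W\to W'$ that only adds markings. By Proposition~\ref{OmegaNerve}, $A$ is still closed in $W'$. It remains to see that $a$ sends each newly marked simplex of $A$ to a marked simplex.

For thinness, this simplex is the facet $d_k$. Then $A$ is everything by Lemma~\ref{Admissible}, and we use thinness in $X$.

For saturation, the simplex is $e\star\tau$, where $e$ is an edge of $\Delta[3]$ and $\tau$ is a possibly empty face of $\Delta[l]$. For every face $\rho$ of $\Delta[3]$ of positive dimension, $\rho\star\tau$ is $0$-admissible in $W'$. By Lemma~\ref{Admissible}, it lies in $A$ if and only if its facet $d_0$ does, and if and only if its facet $d_1$ does. Taking edges for $\rho$ shows that $\{i\}\star\tau$ lies in $A$ for all $i$. Taking $\rho=23$, $123$ and $0123$ in turn gives $\Delta[3]\star\tau\subseteq A$. Saturation in $X$ now shows that $a(e\star\tau)$ is marked.
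\end{proof}

The next proposition recovers $X$ from $TX$.

\begin{prop}\label{Largest}
The subset $X$ is the largest proper closed subset of $TX$.
\end{prop}

\begin{proof}
Let $o$ be the unique non-total vertex. Let $B\subseteq TX$ be closed, and suppose that it contains a non-total $m$-simplex $\sigma$. We must show that $B=TX$.

We first show that $o\in B$. Suppose that $m\geq1$, and let $F=[m+1]\setminus\{0,2\}$. Let $\rho$ be obtained from the degenerate simplex $s_0\sigma$ by removing from its domain all faces that contain $F$. On faces not containing $F$, it agrees with $s_0\sigma$. In particular $d_1\rho=\sigma$, and the proper faces of $\rho$ containing $\{0,1,2\}$ are degenerate. The facets $d_0\rho$ and $d_1\rho$ are non-total, so $\rho$ is marked. Hence $\rho$ is $1$-admissible, and $\rho\in B$ by Lemma~\ref{Admissible}. Its face $F$ is a non-total $(m-1)$-simplex of $B$. Repeating the argument, we reach $o$.

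Now let $\tau$ be any $m$-simplex of $TX$, where we allow the empty simplex with $m=-1$. Let $o\tau o$ be the $(m+2)$-simplex given by the same partial map, placed on the face $\{1,\dots,m+1\}$, and put $\tau o=d_0(o\tau o)$. We show that $o\tau o\in B$ by induction on $m$, which implies $\tau\in B$.

For $m=-1$, this is the degenerate edge on $o$. For $m\geq0$, the simplex $o\tau o$ is marked, and its inner facets $o(d_i\tau)o$ lie in $B$ by induction. If $m$ is even, all odd facets are inner, and we are done. If $m$ is odd, then $\tau o$ is marked, because its facets $d_0$ and $d_1$ are non-total. Its odd facets have the form $(d_i\tau)o$, so they lie in $B$. Hence $\tau o\in B$. Now all even facets of $o\tau o$ lie in $B$, and again we are done.
\end{proof}

\section{About complicial sets - negligible objects}

\subsection{Background on the homotopy theory of complicial sets}

We use the cartesian model structure on marked simplicial sets whose cofibrations are the monomorphisms and whose fibrant objects are the saturated complicial sets \cite{Ver2,Rie,OR1}. It is simplicial, with $m$-simplices of $\Map(W,X)$ given by the maps $W\times\Delta[m]^\sharp\to X$. An object is \emph{contractible} if its map to $\Delta[0]$ is a weak equivalence. Two vertices of a fibrant object $X$ are \emph{equivalent} if they lie in the same component of $\Map(\Delta[0],X)$.

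\begin{rmk}\label{Comparison}
We use the following known facts about right $(\infty,\infty)$-categories.
\begin{enumerate}[leftmargin=*]
\item The $\infty$-category presented by this model structure is equivalent to $\CatR$. The equivalence matches the fibrant objects $Y$ satisfying $Y=\thin_nY$ with the $(\infty,n)$-categories, and it takes $\Sigma^k\varnothing\to\Sigma^k\Delta[0]$ to the boundary inclusion of the $k$-cell. This is Loubaton's theorem \cite[Chapter~3]{Lou}, with the comparison functor of \cite{OR2}; see also \cite{ORW3}.
\item An object $C$ of $\CatR$ is enriched in $\CatR$. The reflections $L_n$ onto $(\infty,n)$-categories satisfy $(L_{n+1}C)(a,b)\simeq L_n(C(a,b))$. Indeed, $L_{n+1}$ applies $L_n$ to the homs and then completes, and completion is fully faithful \cite{GHa,ORW1}.
\end{enumerate}
Let $X$ be fibrant and present $C$. By (1), the $\infty$-groupoids of objects of the $k$-fold iterated homs of $C$ are the fibres of the Kan fibration
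\begin{equation}\label{Globes}
\Map(\Sigma^k\Delta[0],X)\longrightarrow\Map(\Sigma^k\varnothing,X).
\end{equation}
The object $\Sigma^k\Delta[0]$ is obtained from $\Sigma^k\varnothing$ by attaching one unmarked $k$-simplex \cite[\S3.1]{ORW2}. So the vertices of a fibre of \eqref{Globes} are the $k$-simplices of $X$ with a prescribed boundary.
\end{rmk}

\subsection{Recognizing negligible complicial sets}

\begin{thm}\label{Recognition}
Let $X$ be a complicial set.
\begin{enumerate}[leftmargin=*]
\item If $UX$ is a Kan complex, then $\thin_nX\to\thin_0X$ is a weak equivalence for all $n$.
\item If $UX$ is a contractible Kan complex, then $\thin_nX$ is contractible for all $n$.
\item If $X$ is saturated, the converse of \textup{(2)} holds.
\end{enumerate}
\end{thm}

The proof uses a version, for boundaries, of the construction of complicial companions from \cite[Lemma~D.7.3]{RV}; compare \cite[\S4.3]{ORW2}.

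\begin{lem}\label{Folding}
Let $X$ be a complicial set, let $m\geq2$, and let $\beta\colon\partial\Delta[m]\to UX$ be a map. There is a map $\beta'\colon\partial\Delta[m]\to UX$, constant on the face $[m-1]$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item If $\beta'$ has a filler, then so does $\beta$.
\item For each filler $\sigma$ of $\beta$ there is a filler $\sigma'$ of $\beta'$ such that, for every map $F$ from $X$ to a complicial set, $F\sigma$ is marked whenever $F\sigma'$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\beta$ is constant on $[t]$, where $0\leq t\leq m-2$. It suffices to find a map $\beta'$ with the two properties that is constant on $[t+1]$, since we can then iterate from $t=0$.

Let $K\subseteq\Delta[m+1]$ consist of all faces except the top one and the facets $d_{t+1}$ and $d_{t+2}$. We define $\rho\colon K\to UX$. On the faces of $K$ that omit $t+1$ or $t+3$, put $\rho=\beta\circ s^t$, where $s^t\colon[m+1]\to[m]$ identifies $t$ and $t+1$. This makes sense because $s^t$ maps these faces into $\partial\Delta[m]$. The other faces of $K$ come in pairs $S\setminus\{t+2\}\subset S$, where
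\[
\{t+1,t+2,t+3\}\subseteq S\subsetneq[m+1].
\]
In order of increasing size of $S$, we define $\rho$ on such a pair by filling the admissible horn of $S$ at the vertex $t+2$.

Every face of $K$ containing $\{t+1,t+2,t+3\}$ now has a marked image. So does every face containing $\{t,t+1,t+2\}$, since it either contains $t+3$ or has a degenerate image. The restriction of $\rho$ to the boundary of $d_{t+1}$ is $\beta$. Let $\beta'$ be its restriction to the boundary of $d_{t+2}$, which is constant on $[t+1]$.

A filler of $\beta'$ extends $\rho$ to a map $\Lambda^{t+1}[m+1]\to X$, and filling this horn proves (1). A filler $\sigma$ of $\beta$ extends $\rho$ to a map $\Lambda^{t+2}[m+1]\to X$. Fill this horn, and let $\sigma'$ be the new facet. The resulting simplex is also $(t+1)$-admissible, and its facet $d_t$ is marked. Thinness gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Recognition}]
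(1) We prove the following claim by induction on $m\geq1$. Let $F\colon X\to Y$ be any map from a complicial set with $UX$ Kan to a saturated complicial set. If $F$ sends all simplices of dimension greater than $m$ to marked simplices, then it does the same in dimension $m$.

Let $m=1$, and let $e$ be an edge of $X$. The edges $02$, $12$ and $13$ form a tree in $\Delta[3]$. Since $UX$ is Kan, it has a $3$-simplex whose edge $12$ is $e$ and whose edges $02$ and $13$ are degenerate. Its image is a map $\Delta[3]^{\mathrm{eq}}\to Y$, so $Fe$ is marked by saturation.

Let $m\geq2$. By Lemma~\ref{Folding}(2), it suffices to treat an $m$-simplex that is constant on $[m-1]$. This is an $(m-1)$-simplex of some $X(a,b)$. By Lemma~\ref{Homs}, the induction hypothesis applies to $X(a,b)\to Y(Fa,Fb)$, which proves the claim.

Applying the claim for $m=n,n-1,\dots,1$ shows that every map from $\thin_nX$ to a fibrant object extends to $\thin_0X$. The cofibration $\thin_nX\to\thin_0X$ is the identity on underlying simplicial sets, so it has the left lifting property against all fibrations between fibrant objects. Such a cofibration is acyclic \cite[Lemma~7.14]{JT}.

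(2) The map $(UX)^\sharp\to\Delta[0]$ has the right lifting property against all monomorphisms, so it is a weak equivalence. Now apply (1).

(3) Let $X$ be negligible and present $C$. If $Y=\thin_nY$ is fibrant, then
\[
\Map(X,Y)=\Map(\thin_nX,Y)\simeq\Map(\Delta[0],Y).
\]
So $L_nC$ is trivial for all $n$. This property implies that $C$ is non-empty, and it passes to the homs of $C$ by Remark~\ref{Comparison}(2). Hence all fibres of \eqref{Globes} are non-empty. Equivalently, $X$ and all its iterated homs are non-empty.

We show by induction on $m$ that, in every complicial set with this last property, every map $\partial\Delta[m]\to UX$ has a filler. The cases $m=0,1$ are immediate. For $m\geq2$, Lemma~\ref{Folding}(1) lets us assume that the map is constant on $[m-1]$. It then amounts to a map $\partial\Delta[m-1]\to U(X(a,b))$, which has a filler by induction.
\end{proof}

In particular, the sufficient condition of \cite{ORW2} is also necessary.

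\begin{cor}\label{Gaunt}
For a gaunt $\omega$-category $\cD$, the nerve $\NRS\cD$ is negligible if and only if $\cD$ is contractible.
\end{cor}

\begin{proof}
Sufficiency follows from Remark~\ref{Nerves} and Theorem~\ref{Recognition}(2). Conversely, we just saw that the iterated homs of a negligible object are non-empty, and $\NRS$ commutes with homs \cite[\S3.2]{ORW2}.
\end{proof}

\subsection{Embedding all complicial sets into the negligible ones}

\begin{thm}\label{Embedding}
Let $X$ and $Y$ be saturated complicial sets.
\begin{enumerate}[leftmargin=*]
\item The saturated complicial set $TX$ is negligible.
\item The functor $T$ is simplicial, and it identifies $\Map(X,Y)$ with a union of path components of $\Map(TX,TY)$.
\item Every weak equivalence $TX\to TY$ is the image of a weak equivalence $X\to Y$. In particular, $TX$ is contractible only if $X$ is empty.
\end{enumerate}
\end{thm}

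The point is that the domain of a partial map cannot change during a homotopy.

\begin{lem}\label{Discrete}
For marked simplicial sets $W$ and $Y$, there is an isomorphism
\[
\Map(W,TY)\cong\coprod_{A\subseteq W\ \mathrm{closed}}\Map(A,Y).
\]
In particular, $\Map(W,\Omega)$ is the discrete set of closed subsets of $W$.
\end{lem}

\begin{proof}
Closed subsets are stable under preimages. By Construction~\ref{T}, it therefore suffices to show that every closed subset $B\subseteq W\times\Delta[m]^\sharp$ has the form $A\times\Delta[m]$.

Let $w$ be a $p$-simplex of $W$, and let $\alpha\leq\alpha'$ be monotone maps $[p]\to[m]$ that differ only at $i$. There is a monotone map $\gamma\colon[p+1]\to[m]$ with $d_{i+1}\gamma=\alpha$ and $d_i\gamma=\alpha'$. Every face of $(s_iw,\gamma)$ containing $i$ and $i+1$ is marked, so this simplex is both $i$-admissible and $(i+1)$-admissible. By Lemma~\ref{Admissible}, $(w,\alpha)$ lies in $B$ if and only if $(w,\alpha')$ does. Any monotone map is connected to the constant map $0$ by such steps, so membership of $(w,\alpha)$ depends only on $w$.
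\end{proof}

\begin{proof}[Proof of Theorem~\ref{Embedding}]
Part (1) follows from Proposition~\ref{TFibrant} and Theorem~\ref{Recognition}(2).

For (2), apply Lemma~\ref{Discrete} to $W=TX$. The summand indexed by $X\subseteq TX$ is $\Map(X,Y)$. It consists of the maps $TX\times\Delta[m]^\sharp\to TY$ under which the preimage of $Y$ is $X\times\Delta[m]^\sharp$, and the identification is given by restriction. So it is compatible with identities and composition.

For (3), let $h\colon TX\to TY$ be a weak equivalence, and choose a homotopy inverse $h'$. Mapping spaces into $\Omega$ are discrete, so taking preimages along $h$ and $h'$ gives inverse isomorphisms between the posets of closed subsets. By Proposition~\ref{Largest}, we have $h^{-1}(Y)=X$ and $h'^{-1}(X)=Y$. So $h$ and $h'$ come from maps $X\to Y$ and $Y\to X$, and these are homotopy inverse by (2). The last claim is the case $Y=\varnothing$.
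\end{proof}

\subsection{Lower bounds for the number of simplices}

Let $X$ be a saturated complicial set presenting $C$, and let $v$ be a vertex. Denote by $\pi_k(X,v)$ the set of components of the fibre of \eqref{Globes} over the constant map at $v$. It is a quotient of the set of $k$-simplices whose boundary is constant at $v$. It is also the set of equivalence classes of objects of $C^{(k)}$, where $C^{(0)}=C$ and $C^{(k+1)}=C^{(k)}(v,v)$.

The \emph{order} of $X$ is the least $d\geq0$ such that some $\pi_d(X,v)$ has more than one element. Order $0$ means that $X$ has two inequivalent vertices.

\begin{rmk}
Every non-empty non-contractible $X$ has an order. Otherwise, by induction on $k$, every $k$-fold iterated hom of $C$ is equivalent to $C^{(k)}$ and has exactly one object up to equivalence. All cells of $C$ are then equivalences, and $C$ is an $\infty$-groupoid with trivial homotopy groups.
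\end{rmk}

\begin{thm}\label{SimplexBound}
Let $d\geq0$. The saturated complicial set $\Omega^{(d)}$ is negligible of order $d$. Every negligible saturated complicial set $X$ of order $d$ satisfies
\[
|X_m|\geq|\Omega^{(d)}_m|\qquad\text{for all }m\geq0 .
\]
\end{thm}

In particular $|X_m|\geq2^{\binom{m+1}{k+1}}$ whenever $d\leq k\leq m$. So the number of simplices of any non-contractible negligible object grows at least doubly exponentially. The proof needs one fact about ordinary monoidal categories.

\begin{lem}\label{Monoidal}
Let $\cM$ be a monoidal category whose hom-sets are non-empty and of uniformly bounded finite cardinality. If the unit $\mathbf 1$ has only one endomorphism, then every object is isomorphic to $\mathbf 1$.
\end{lem}

\begin{proof}
Given an object $e$, choose $i\colon\mathbf 1\to e$ and $r\colon e\to\mathbf 1$. Then $r\circ i=\id$. So $i_j=e^{\otimes j}\otimes i$ has the retraction $r_j=e^{\otimes j}\otimes r$, and the maps
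\[
\End(e^{\otimes j})\to\End(e^{\otimes(j+1)}),\qquad\varphi\mapsto i_j\circ\varphi\circ r_j,
\]
are injective. For large $j$ they are bijective. Then $i_j$ also has a section, so it is an isomorphism. Since $\mathbf 1$ is a retract of $e^{\otimes j}$, the morphism $i$ is a retract of $i_j$. Hence $i$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SimplexBound}]
The object $\Omega^{(d)}$ is negligible by Proposition~\ref{OmegaNerve} and Corollary~\ref{Gaunt}. It has one simplex in each dimension below $d$ and two in dimension $d$. Mapping spaces into it are discrete by Lemma~\ref{Discrete}, so its order is $d$.

Now let $X$ be negligible of order $d$. By Theorem~\ref{Recognition}(3), $UX$ is a contractible Kan complex, and all iterated homs of $C$ are non-empty. We may assume that $m\geq d$ and that $X_m$ is finite. Then $X_k$ is finite for all $k\leq m$.

We claim that there is a vertex $v$ with $|\pi_k(X,v)|\geq2$ for all $d\leq k\leq m$. If $d\geq1$, choose $v$ with $|\pi_d(X,v)|\geq2$. If $d=0$, choose inequivalent objects and arrows between them in both directions. One of the two composites is not equivalent to an identity, and its source $v$ satisfies $|\pi_0(X,v)|\geq2$ and $|\pi_1(X,v)|\geq2$.

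Suppose that $|\pi_k(X,v)|\geq2$, with $1\leq k<m$. Let $\cM$ be the homotopy category of the $(\infty,1)$-category underlying $C^{(k)}$. It is monoidal under composition. Its set of isomorphism classes is $\pi_k(X,v)$, and the set of endomorphisms of its unit is $\pi_{k+1}(X,v)$. Its hom-sets are non-empty, and by Remark~\ref{Comparison} they have at most $|X_{k+1}|$ elements. Lemma~\ref{Monoidal} gives $|\pi_{k+1}(X,v)|\geq2$, which proves the claim.

Thus, for each $d\leq k\leq m$, there is a $k$-simplex $\tau_k$ which is not constant at $v$ but whose boundary is. Given $A\in\Omega^{(d)}_m$, we define $\sigma_A\colon\Delta[m]\to UX$ face by face, in order of dimension:
\begin{itemize}[leftmargin=*]
\item a face in $A$ goes to the constant simplex at $v$;
\item a face outside $A$ with boundary in $A$ has dimension $k\geq d$, and goes to $\tau_k$;
\item any other face goes to an arbitrary filler of the image of its boundary.
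\end{itemize}
The faces on which $\sigma_A$ is constant at $v$ are exactly those of $A$. Hence $A\mapsto\sigma_A$ is injective.
\end{proof}

Putting the results together, we obtain the theorem announced in the introduction.

\begin{thm}\label{Complete}\leavevmode
\begin{enumerate}[leftmargin=*]
\item A saturated complicial set $X$ is negligible if and only if $UX$ is a contractible Kan complex.
\item The functor $T$ takes saturated complicial sets to negligible ones. It induces inclusions of path components on mapping spaces, and every equivalence $TX\to TY$ comes from an equivalence $X\to Y$. If $X$ is non-empty, then $TX$ is not contractible.
\item We have $T\Delta[0]=\Omega\cong\NRS\cZ$. Among the negligible saturated complicial sets with two inequivalent vertices, $\Omega$ has the fewest simplices in every dimension.
\item The walking coinductive equivalence $\cE_{\min}$ has $2,2,4,5,5,5,\dots$ generators, which is the least possible number in every dimension. Its nerve $\NRS\cE_{\min}$ is negligible and not contractible.
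\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are contained in Theorems~\ref{Recognition} and~\ref{Embedding}. Part (3) is Proposition~\ref{OmegaNerve} together with the case $d=0$ of Theorem~\ref{SimplexBound}. Part (4) follows from Theorem~\ref{Five}, Corollary~\ref{Gaunt} and Remark~\ref{Nerves}(2), since polygraphs are gaunt.
\end{proof}

\end{document}
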